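\documentclass[12pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A Short Proof of the Numerical Dimension Bound\\ for Rational Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $f:X\to Y$ be a fibration between compact K\"ahler manifolds with rationally connected general fibre and with $K_Y$ pseudo-effective. Answering a question of Cao--P\u{a}un, S.~Liu proved that
\[
\nu(L,X)\leq\nu(K_Y,Y)
\]
for every pseudo-effective line bundle $L$ that injects into a tensor power of $\Omega_X^1$. We give a much shorter proof, in the same generality.

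The new step compares the numerical dimension of a class on $X$ with that of its integral along the fibres. It follows from the Khovanskii--Teissier inequality and its reverse, by expanding one intersection number. The proof needs no flattening, no pluripotential theory on singular spaces and no divisorial Zariski decomposition.
\end{abstract}

\section{Introduction}

The canonical bundle of a compact K\"ahler manifold $X$ fails to be pseudo-effective exactly when $X$ is uniruled. This is due to Miyaoka--Mori and Boucksom--Demailly--P\u{a}un--Peternell \cite{MM86,BDPP13} for projective $X$, and to Ou \cite{Ou25} in general. When $K_X$ is pseudo-effective, a theorem of Cao--P\u{a}un shows that the line subsheaves of $(\Omega_X^1)^{\otimes m}$ have numerical dimension at most $\nu(K_X,X)$. They asked what remains of this bound when $X$ is uniruled \cite[Question~5.6]{CP26}.

\begin{question}\label{question}
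Is the numerical dimension of a pseudo-effective line subsheaf of $(\Omega_X^1)^{\otimes m}$ always bounded by that of the canonical bundle of the base of the rational quotient of $X$?
\end{question}

Liu \cite[Theorem~1.2]{Liu26} showed that the answer is yes by proving the following theorem. Our purpose is to give a simpler proof of it.

\begin{thm}[= Theorem \ref{thm:main}]\label{thm:intro-main}
Consider a fibration $f:X\to Y$ of connected compact K\"ahler manifolds with rationally connected general fibre and with $K_Y$ pseudo-effective. If a pseudo-effective line bundle $L$ injects into $(\Omega_X^1)^{\otimes m}$ for some $m\geq1$, then
\[
\nu(L,X)\leq\nu(K_Y,Y).
\]
\end{thm}

Liu's proof, the only one known to us, has a geometric part and a numerical part. The geometric part bounds $L$ by $f^*M+D$, where $M\subset(\Omega_Y^1)^{\otimes m}$ is a line bundle and $D$ is an $f$-degenerate divisor (Definition~\ref{def:degenerate}). The numerical part shows that $\nu(f^*\alpha+\{D\},X)=\nu(\alpha,Y)$ for pseudo-effective $\alpha$. The theorem of Cao--P\u{a}un on $Y$ then finishes the argument. We keep this outline.

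Most of the work lies in the numerical part. The numerical dimension is defined by adding a small K\"ahler class on $X$, and the potentials of the perturbed class are not constant on the fibres. In \cite[Section~3]{Liu26} these potentials are descended nevertheless. The map is flattened, a construction of P\u{a}un is extended to singular potentials on the resulting singular space, and masses are compared through the Dinh--Sibony pull-back and bimeromorphic invariance. The divisor $D$ is then removed with Boucksom's divisorial Zariski decomposition.

We compare intersection numbers instead of potentials. This leads to the following statement, in which the candidate class on the base is simply the fibre integral.

\begin{thm}[= Theorem \ref{thm:comparison}]\label{thm:intro-comparison}
Let $f:X\to Y$ be a fibration between compact K\"ahler manifolds, of relative dimension $r<\dim X$, and let $\omega$ be a K\"ahler form on $X$. If a pseudo-effective class $\beta\in H^{1,1}(X,\mathbb R)$ restricts to zero on the general fibre, then
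\[
\nu(\beta,X)\leq\nu\bigl(f_*(\beta\cdot\omega^r),Y\bigr).
\]
\end{thm}

Here is the idea. Take a Fujita approximation $A$ of $\beta$, a Fujita approximation $B$ of the class on the base, and put $P=f^*B+t\omega$. With $n=\dim X$, both $(A\cdot P^{n-1})$ and $(P^n)$ have leading order $t^r$, and the ratio of the leading coefficients is at most $2$. The Khovanskii--Teissier inequalities then bound the masses of $A$ by those of $P$, and we let $t\to0$.

Once Theorem~\ref{thm:intro-comparison} is available, degenerate divisors cost very little. Components whose image has codimension at least two are invisible to the fibre integral. The remaining ones are removed by Zariski's lemma on the components of a fibre.

The geometric part follows the strategy of \cite[Section~4]{Liu26}, with two shortcuts. We define $M$ as a kernel, which avoids meromorphic sections of projective bundles. We also find a reduced component over each divisor of $Y$ by approximating one arc, which avoids a case distinction and a Bertini theorem with prescribed tangent. No result of \cite{Liu26} is used. Apart from standard facts, we rely on the theorems quoted in Section~\ref{sec:prelim}. All of them are also inputs of \cite{Liu26}, except the Khovanskii--Teissier inequalities and Artin approximation.

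Several ideas below come from earlier work. For projective varieties, Lehmann \cite[Theorem~1.3]{Leh15} proved by cutting with very ample divisors that a pseudo-effective divisor which is numerically trivial on the general fibre has, on a birational model, the same positive part as a pull-back. This is the closest result to Theorem~\ref{thm:intro-comparison} that we know. The treatment of degenerate divisors by Zariski's lemma goes back to Nakayama \cite[Chapter~III, \S5]{Na04}, and a short treatment of the case of bimeromorphic $f$ appears in \cite[Section~2.3]{MZ26}. Inequalities of Siu type, with constants independent of the birational model, are an established tool for degrees of rational maps preserving a fibration \cite{Dan20}. The approximation argument in Lemma~\ref{lem:reduced} is the usual way of passing from \cite{GHS03} to the field $\mathbb C((t))$; see \cite[Th\'eor\`eme~7.5]{CT11}.

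\subsubsection*{Conventions and notation}

\begin{itemize}
\item Manifolds are connected. A \emph{fibration} is a proper surjective holomorphic map with connected fibres, and $X_y=f^{-1}(y)$. A \emph{general} point is one outside a proper analytic subset.
\item Braces denote cohomology classes; we omit them for K\"ahler forms. We abbreviate pseudo-effective to \emph{psef}. For real $(1,1)$-classes, $\alpha\leq\beta$ means that $\beta-\alpha$ is psef.
\item Throughout, $f:X\to Y$ is a fibration between compact K\"ahler manifolds, and
\[
n=\dim X,\qquad d=\dim Y,\qquad r=n-d.
\]
We fix K\"ahler forms $\omega$ on $X$ and $\eta$ on $Y$, with $\int_{X_y}\omega^r=1$ for general $y$. A divisor on $X$ is \emph{vertical} if none of its components maps onto $Y$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Positive Products and Intersection Inequalities}

Let $0\leq k\leq n$. For a big class $\gamma\in H^{1,1}(X,\mathbb R)$, set
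\[
v_k(\gamma):=\int_X\langle T_{\min}^k\rangle\wedge\omega^{n-k},
\]
where $T_{\min}\in\gamma$ is a positive current with minimal singularities and the brackets denote the non-pluripolar product. This function is continuous on the big cone, and $v_n(\gamma)>0$. It is extended to psef classes by $v_k(\gamma)=\lim_{\varepsilon\downarrow0}v_k(\gamma+\varepsilon\omega)$. The \emph{numerical dimension} of a psef class is
\[
\nu(\gamma,X):=\max\{k: v_k(\gamma)>0\},
\]
as in \cite{BDPP13,BEGZ10,Liu26}. The function $v_k$ is homogeneous and is non-decreasing for the order $\leq$. Hence $\nu$ is non-decreasing and is unchanged by positive scaling. On $Y$ we use the same notation, with $\eta$ in place of $\omega$.

\begin{defi}
A \emph{model form} on $X$ is a smooth closed semipositive $(1,1)$-form $A$ on a compact K\"ahler manifold $X'$ equipped with a bimeromorphic morphism $\mu:X'\to X$. We write $\{A\}\in H^{1,1}(X,\mathbb R)$ for the class of the positive current $\mu_*A$.
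\end{defi}

The current $\mu_*A$ is smooth and equal to $A$ on a dense Zariski open set. Finitely many model forms can be pulled back to a common model. We write $(A_1\cdots A_n)_X$ for the integral of their product, which may be computed on any dense Zariski open set.

\begin{thm}\label{thm:fujita}
Let $\gamma$ be a big class on $X$ and let $1\leq k\leq n$.
\begin{enumerate}[(1)]
\item For every $c<v_k(\gamma)$ there are a model form $A$ and an effective $\mathbb R$-divisor $E$ on $X$ with
\[
\gamma=\{A\}+\{E\},\qquad (A^k\omega^{n-k})_X>c.
\]
\item Let $S_1,\ldots,S_k$ be closed positive $(1,1)$-currents with $\{S_j\}\leq\gamma$, all smooth on a dense Zariski open set $U$. Then
\[
\int_U S_1\wedge\cdots\wedge S_k\wedge\omega^{n-k}\leq v_k(\gamma).
\]
\end{enumerate}
\end{thm}

Part (1) is Fujita approximation \cite[Theorem~3.5]{BDPP13}, \cite[Section~1.5]{BEGZ10}: one takes a suitable K\"ahler current $T\in\gamma$ with analytic singularities, writes $\mu^*T=A+[E']$ on a resolution, and puts $E=\mu_*E'$. Part (2) is the monotonicity of non-pluripolar masses \cite[Theorem~3.3]{DDL25}, applied after adding to each $S_j$ a positive current in $\gamma-\{S_j\}$.

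The next two inequalities hold for nef classes on any compact K\"ahler manifold. We apply them on a common model. The important point is that their constants do not depend on that model.

\begin{thm}\label{thm:KT}
Let $A$ and $P$ be model forms on $X$ with $(P^n)_X>0$, and let $1\leq k\leq n$. Then
\begin{align}
(A^k\omega^{n-k})_X&\leq\binom nk\frac{(A^kP^{n-k})_X}{(P^n)_X}\,(P^k\omega^{n-k})_X,\label{eq:rKT}\\
\frac{(A^kP^{n-k})_X}{(P^n)_X}&\leq\left(\frac{(AP^{n-1})_X}{(P^n)_X}\right)^{k}.\label{eq:KT}
\end{align}
\end{thm}

Inequality \eqref{eq:rKT} is the reverse Khovanskii--Teissier inequality of Lehmann--Xiao \cite[Theorem~5.7]{LX17}, proved by Popovici's method \cite{Pop16}. Inequality \eqref{eq:KT} follows from the Khovanskii--Teissier inequalities, which say that $j\mapsto(A^jP^{n-j})_X$ is log-concave \cite{Dem93,DN06}.

\subsection{Inputs from Algebraic Geometry}

A saturated rank-one subsheaf of a vector bundle on a manifold is a line bundle, and it is a subbundle outside a set of codimension at least two. The saturation of a line subsheaf $L$ has the form $L\otimes\mathcal O(E)$ with $E$ effective.

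A rationally connected compact K\"ahler manifold $Z$ is projective \cite{Cam81}. If $\dim Z>0$, every point of $Z$ lies on a \emph{very free} curve, that is, a map $g:\mathbb P^1\to Z$ with $g^*T_Z$ ample. Being smooth and rationally connected is a Zariski open condition in flat projective families. For these two facts see \cite[IV.3.9 and IV.3.11]{Kol96}. We also use the following four theorems.

\begin{thm}[{\cite[Theorem~1.4]{CP26}}]\label{thm:CP}
If $K_Y$ is psef, then every torsion-free coherent quotient of $(\Omega_Y^1)^{\otimes m}$, $m\geq1$, has psef determinant.
\end{thm}

\begin{thm}[{\cite[Theorem~4.1 and Corollary~4.2]{CH24}}]\label{thm:CH}
If the general fibre of $f$ is rationally connected, then $f$ is a projective morphism.
\end{thm}

\begin{thm}[{\cite[Theorem~1.1]{GHS03}}]\label{thm:GHS}
A morphism from a complex projective variety onto a smooth projective curve has a section if its general fibre is rationally connected.
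\end{thm}

\begin{thm}[{\cite[Corollary~2.1]{Art69}}]\label{thm:artin}
Let $\mathcal H$ be a scheme of finite type over $\mathbb C$, let $h:\operatorname{Spec}\mathbb C[[t]]\to\mathcal H$ be a morphism, and let $\ell\geq1$. There are an \'etale neighbourhood $(C,c)$ of $0\in\operatorname{Spec}\mathbb C[t]$ and a morphism $h':C\to\mathcal H$ that agrees with $h$ modulo $t^\ell$ at $c$.
\end{thm}

\section{Numerical Dimensions in a Fibration}\label{sec:numerical}

In this section $d\geq1$, and nothing is assumed about rational curves.

\subsection{Comparison with the Fibre Integral}

A model form $B$ on a model $Y'$ of $Y$ pulls back to a model form on $X$, after resolving $X\dashrightarrow Y'$. We denote the pull-back by the same letter. A product on $X$ with more than $d$ factors from $Y$ vanishes, and Fubini's theorem gives
\begin{equation}\label{eq:fubini}
(B_1\cdots B_d\,\omega^r)_X=(B_1\cdots B_d)_Y.
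\end{equation}

The first lemma is a special case of the mass estimate of Dinh--Sibony \cite[Proposition~5.1]{DS07}. In our setting it follows at once from \eqref{eq:rKT}.

\begin{lem}\label{lem:pullback}
There is a constant $C$ such that, for every model form $B$ on $Y$ and every $1\leq k\leq d$,
\[
(B^k\omega^{n-k})_X\leq C\,(B^k\eta^{d-k})_Y.
\]
\end{lem}

\begin{proof}
Let $P=\eta+t\omega$ with $t>0$. By \eqref{eq:fubini},
\[
(P^n)_X\geq t^r(\eta^d)_Y,\qquad
(B^kP^{n-k})_X=\binom{n-k}{r}t^r(B^k\eta^{d-k})_Y+O(t^{r+1}).
\]
Apply \eqref{eq:rKT} with $A=B$ and let $t\to0$. This gives the inequality with the constant $\binom nk\binom{n-k}{r}(\eta^k\omega^{n-k})_X/(\eta^d)_Y$.
\end{proof}

\begin{thm}\label{thm:comparison}
Let $\beta\in H^{1,1}(X,\mathbb R)$ be a psef class that restricts to zero on the general fibre of $f$, and set $\alpha:=f_*(\beta\cdot\omega^r)$. Then $\nu(\beta,X)\leq\nu(\alpha,Y)$.
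\end{thm}

\begin{proof}
The class $\alpha$ is psef, since it contains $f_*(T\wedge\omega^r)$ for every positive current $T\in\beta$. Let $k=\nu(\beta,X)$; we may assume that $k\geq1$. By Theorem~\ref{thm:fujita}(1) there are model forms $A_i$ on $X$, for $i\geq1$, with
\[
\{A_i\}\leq\beta+\tfrac1i\omega,\qquad (A_i^k\omega^{n-k})_X>v_k(\beta)-\tfrac1i.
\]
Fix $\delta>0$ and put $\gamma=\alpha+\delta\eta$. The same theorem, on $Y$, gives a model form $B$ with
\[
\{B\}\leq\gamma,\qquad b:=(B^d)_Y>\tfrac12v_d(\gamma)>0.
\]

\smallskip
\noindent\emph{Step 1.} We estimate the numbers $c_{i,j}:=(A_iB^j\omega^{n-1-j})_X$, which vanish for $j>d$.

The index $j=d$ occurs only when $r\geq1$. Since $\beta$ is zero on the general fibre, Fubini's theorem gives
\[
c_{i,d}=b\int_{X_y}A_i\wedge\omega^{r-1}\leq b\int_{X_y}\bigl(\beta+\tfrac1i\omega\bigr)\cdot\omega^{r-1}=\frac bi .
\]

For $j=d-1$, consider the closed positive $(1,1)$-current $S_i:=f_*(A_i\wedge\omega^r)$ on $Y$. It is the direct image of a smooth form on a model, so it is smooth on a dense Zariski open set $U_i$. We shrink $U_i$ so that $B$ is smooth there too. For large $i$,
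\[
\{S_i\}\leq\alpha+\tfrac1i f_*(\omega^{r+1})\leq\gamma .
\]
For such $i$, Theorem~\ref{thm:fujita}(2) on $Y$ gives
\[
c_{i,d-1}=\int_{U_i}S_i\wedge B^{d-1}\leq v_d(\gamma)<2b.
\]

For $j\leq d-2$, the numbers $c_{i,j}$ are bounded independently of $i$. This follows from Theorem~\ref{thm:fujita}(2) on $X$, because the classes of $B$ and of all the $A_i$ are bounded above by one K\"ahler class.

\smallskip
\noindent\emph{Step 2.} Let $P=B+t\omega$ with $0<t\leq1$. Then $(P^n)_X\geq\binom nd bt^r$, while Step~1 gives
\[
\limsup_{i\to\infty}\,(A_iP^{n-1})_X
=\limsup_{i\to\infty}\sum_j\binom{n-1}{j}c_{i,j}\,t^{n-1-j}
\leq 2\binom{n-1}{d-1}bt^r+O(t^{r+1}).
\]
Hence $\limsup_i(A_iP^{n-1})_X/(P^n)_X\leq2+O(t)$, where the implied constant may depend on $B$. Applying \eqref{eq:rKT} and \eqref{eq:KT} to $A_i$ and letting $i\to\infty$, we get
\[
v_k(\beta)\leq\binom nk\bigl(2+O(t)\bigr)^k\,(P^k\omega^{n-k})_X.
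\]
As $t\to0$, this becomes
\[
0<v_k(\beta)\leq2^k\binom nk(B^k\omega^{n-k})_X.
\]
In particular $k\leq d$. By Lemma~\ref{lem:pullback} and Theorem~\ref{thm:fujita}(2),
\[
v_k(\beta)\leq 2^k\binom nk C\,(B^k\eta^{d-k})_Y\leq 2^k\binom nk C\,v_k(\alpha+\delta\eta).
\]
The constant does not depend on $\delta$. Letting $\delta\to0$ gives $v_k(\alpha)>0$.
\end{proof}

\subsection{Degenerate Divisors}

\begin{defi}\label{def:degenerate}
An effective vertical $\mathbb R$-divisor $D$ on $X$ is \emph{$f$-degenerate} if every prime divisor of $Y$ is the image of a prime divisor of $X$ that is not a component of $D$.
\end{defi}

When $r\geq1$, we write $\Theta:=f^*\eta^{d-1}\wedge\omega^{r-1}$. Let $F\subset X$ be a prime divisor whose image is a divisor $Q\subset Y$. Since $\dim Q=d-1$,
\begin{equation}\label{eq:orth}
f^*\gamma\cdot\{F\}\cdot\Theta=0\qquad\text{for all }\gamma\in H^{1,1}(Y,\mathbb R).
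\end{equation}
For a prime divisor $F'\neq F$, the number $\{F'\}\cdot\{F\}\cdot\Theta$ is the integral of $\Theta$ over an effective cycle with support $F\cap F'$. It is therefore positive if $f(F\cap F')=Q$, and zero otherwise. These facts give the following form of Zariski's lemma.

\begin{lem}\label{lem:zariski}
Let $F_1,\ldots,F_s$ be the prime divisors of $X$ that map onto a given prime divisor $Q\subset Y$. Let $G$ be a vertical $\mathbb R$-divisor whose coefficient is positive along one of the $F_j$ and non-positive along another. Then $r\geq1$, and $\{G\}\cdot\{F_a\}\cdot\Theta<0$ for some $a$.
\end{lem}

\begin{proof}
Let $\lambda>0$ be the smallest number such that $G':=\lambda f^*Q-G$ has non-negative coefficients along all the $F_j$. Some of these coefficients are zero and some are positive. The fibre over a general point of $Q$ is connected, lies in $\bigcup_jF_j$, and meets every $F_j$. As there are only finitely many pairs of indices, we can find $a$ and $b$ with
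\[
\operatorname{ord}_{F_a}G'=0,\qquad\operatorname{ord}_{F_b}G'>0,\qquad f(F_a\cap F_b)=Q.
\]
Thus $n-2\geq d-1$, that is, $r\geq1$. In $\{G'\}\cdot\{F_a\}\cdot\Theta$, the components of $G'$ that do not map onto $Q$ contribute zero, because they are vertical. The $F_j$ contribute non-negatively, and $F_b$ contributes positively. By \eqref{eq:orth},
\[
\{G\}\cdot\{F_a\}\cdot\Theta=-\{G'\}\cdot\{F_a\}\cdot\Theta<0.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:degenerate}
If $\alpha\in H^{1,1}(Y,\mathbb R)$ is psef and $D$ is $f$-degenerate, then
\[
\nu(f^*\alpha+\{D\},X)\leq\nu(\alpha,Y).
\]
\end{thm}

\begin{proof}
Put $\beta=f^*\alpha+\{D\}$ and $k=\nu(\beta,X)$; we may assume that $k\geq1$. By Theorem~\ref{thm:fujita}(1), there are model forms $A_i$ and effective $\mathbb R$-divisors $E_i$ with
\[
\beta+\tfrac1i\omega=\{A_i\}+\{E_i\},\qquad(A_i^k\omega^{n-k})_X>v_k(\beta)-\tfrac1i.
\]
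Let $\mathcal F$ be the finite set of prime divisors of $X$ whose image is a divisor contained in $f(\operatorname{Supp}D)$. Let $N_i$ be the part of $E_i$ with components in $\mathcal F$. Its coefficients are bounded, since $\{N_i\}\leq\beta+\omega$, so we may assume that $N_i$ converges to an effective divisor $N$. Setting $G:=D-N$, we have
\begin{equation}\label{eq:limit}
f^*\alpha+\{G\}=\lim_{i\to\infty}\bigl(\{A_i\}+\{E_i-N_i\}\bigr).
\end{equation}

We claim that $\operatorname{ord}_FG\leq0$ for all $F\in\mathcal F$. Suppose that this fails for some $F$. Since $D$ is degenerate, Lemma~\ref{lem:zariski} applies to $Q=f(F)$ and gives $F_a\in\mathcal F$ with $\{G\}\cdot\{F_a\}\cdot\Theta<0$. On the other hand, if $\mu$ is the model carrying $A_i$, then
\[
\{A_i\}\cdot\{F_a\}\cdot\Theta=\int_{\mu^*F_a}A_i\wedge\mu^*\Theta\geq0.
\]
Also $\{E_i-N_i\}\cdot\{F_a\}\cdot\Theta\geq0$, because $E_i-N_i$ is effective and does not contain $F_a$. So \eqref{eq:limit} and \eqref{eq:orth} give $\{G\}\cdot\{F_a\}\cdot\Theta\geq0$. This contradiction proves the claim.

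Let $D_0$ be the part of $D$ whose image has codimension at least two, and put $\beta_0:=f^*\alpha+\{D_0\}$. By the claim, $D_0-G$ is effective. Hence \eqref{eq:limit} shows that, for each $\varepsilon>0$, we have $\{A_i\}\leq\beta_0+\varepsilon\omega$ when $i$ is large. Theorem~\ref{thm:fujita}(2) gives $v_k(\beta)\leq v_k(\beta_0+\varepsilon\omega)$, and therefore $k\leq\nu(\beta_0,X)$.

Finally, $\beta_0$ is zero on the general fibre. Moreover $f_*([D_0]\wedge\omega^r)=0$, because forms of degree $2d-2$ on $Y$ pull back to zero on the components of $D_0$. Thus $f_*(\beta_0\cdot\omega^r)=\alpha$, and Theorem~\ref{thm:comparison} gives $\nu(\beta_0,X)\leq\nu(\alpha,Y)$.
\end{proof}

\begin{rem}\label{rem:converse}
The opposite inequality is elementary, and Theorem~\ref{thm:intro-main} does not need it. Choose $c>0$ with $f^*\eta\leq c\,\omega$ as forms. If $B$ is a model form on $Y$ with $\{B\}\leq\alpha+\delta\eta$ and $1\leq k\leq d$, then Theorem~\ref{thm:fujita}(2) and \eqref{eq:fubini} give
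\[
v_k(f^*\alpha+c\delta\omega)\geq(B^k\omega^{n-k})_X\geq c^{k-d}(B^k\eta^{d-k})_Y.
\]
Taking the supremum over $B$ and letting $\delta\to0$ yields $\nu(f^*\alpha,X)\geq\nu(\alpha,Y)$. So equality holds in Theorem~\ref{thm:degenerate}, which recovers \cite[Theorem~1.3]{Liu26}.
\end{rem}

\section{Rationally Connected Fibrations}

From now on, the general fibre of $f$ is rationally connected. We fix a dense Zariski open set $Y^\circ\subset Y$ over which $f$ is a submersion with rationally connected fibres.

\subsection{A Reduced Component over Each Divisor}

\begin{lem}\label{lem:reduced}
Every prime divisor $Q\subset Y$ is the image of a prime divisor $F\subset X$ such that $f$ is a submersion at the general point of $F$.
\end{lem}

\begin{proof}
Choose a smooth point $y$ of $Q$ such that every component of $f^*Q$ meeting $X_y$ maps onto $Q$. It suffices to find $x\in X_y$ and $\xi\in T_xX$ with $df(\xi)\notin T_yQ$. Indeed, $f^*Q$ is then smooth and reduced at $x$, so its component $F$ through $x$ has multiplicity one. At a general point of $F$, the image of $df$ contains both the tangent space of $Q$ and a transverse vector.

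Take a small disc $\Delta\subset Y$ with coordinate $t$, centred at $y$ and transverse to $Q$, such that $\Delta^*:=\Delta\setminus\{y\}$ lies in $Y^\circ$. Let $W\subset f^{-1}(\Delta)$ be the reduced closure of $f^{-1}(\Delta^*)$; it is flat over $\Delta$. By Theorem~\ref{thm:CH}, we may assume that $W\subset\Delta\times\mathbb P^e$ for some $e$. So $W$ is induced by a holomorphic map $h:\Delta\to\mathcal H$ to a Hilbert scheme of $\mathbb P^e$. This map sends $\Delta^*$ into the Zariski open set $\mathcal H^\circ$ of smooth rationally connected varieties.

Some local equation of $\mathcal H\setminus\mathcal H^\circ$ vanishes to finite order along $h$ at $t=0$. Choose $\ell\geq2$ larger than this order, and let $h':(C,c)\to\mathcal H$ be given by Theorem~\ref{thm:artin}, with $C$ connected. The chosen equation does not vanish identically along $h'$, so the general point of $C$ maps into $\mathcal H^\circ$. Since $\mathcal H$ is projective, we may replace $C$ by its smooth completion. By Theorem~\ref{thm:GHS}, the family induced by $h'$ has a section.

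As $\ell\geq2$, this family coincides with $W$ over $\operatorname{Spec}\mathbb C[t]/(t^2)$. The section therefore lifts the inclusion of this double point in $\Delta$ to a map into $W\subset X$. Such a lift is a tangent vector $\xi$ at a point of $X_y$ with $df(\xi)=\partial/\partial t$.
\end{proof}

\subsection{Descent of Line Subsheaves}

We first recall a well-known vanishing; compare \cite[Criterion~1.1]{CDP15}.

\begin{lem}\label{lem:vanishing}
Let $N$ be a psef line bundle on a rationally connected projective manifold $Z$. For $j\geq1$, every morphism $N\to(\Omega_Z^1)^{\otimes j}$ is zero.
\end{lem}

\begin{proof}
Otherwise, choose a point at which the morphism is nonzero and at which the local potential of a positive current in $c_1(N)$ is finite. Let $g$ be a very free curve through this point. The current pulls back to $\mathbb P^1$, so $\deg g^*N\geq0$. But $g^*N$ maps nontrivially to $g^*(\Omega_Z^1)^{\otimes j}$, which is a sum of line bundles of negative degree.
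\end{proof}

\begin{prop}\label{prop:descent}
Let $m\geq1$, and let $L\subset(\Omega_X^1)^{\otimes m}$ be a saturated psef line subsheaf. Then $d\geq1$, and there are a saturated line subsheaf $M$ of $V:=(\Omega_Y^1)^{\otimes m}$ and an $f$-degenerate divisor $D$ such that
\[
L\simeq f^*M\otimes\mathcal O_X(D).
\]
\end{prop}

\begin{proof}
Lemma~\ref{lem:vanishing} excludes $d=0$. Denote the inclusion of $L$ by $\varphi$. Over $Y^\circ$, we regard $f^*V$ as a subbundle of $(\Omega_X^1)^{\otimes m}$.

\smallskip
\noindent\emph{Step 1: the fibres.} For almost every $y\in Y^\circ$, the restriction $\varphi|_{X_y}$ is nonzero, and a fixed positive current in $c_1(L)$ restricts to $X_y$. Fix such a point $y$, so that $L|_{X_y}$ is psef. By the cotangent sequence, the restriction of $(\Omega_X^1)^{\otimes m}/f^*V$ to $X_y$ has a filtration whose graded pieces are direct sums of bundles $(\Omega_{X_y}^1)^{\otimes j}$ with $j\geq1$. Lemma~\ref{lem:vanishing} shows that $\varphi$ maps $L|_{X_y}$ into the trivial bundle $V_y\otimes\mathcal O_{X_y}$.

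The components of this map are sections of $L^{-1}|_{X_y}$. A nonzero one has no zeros, because $L|_{X_y}$ is psef. Hence $L|_{X_y}$ is trivial, the components are constant, and the image of $\varphi|_{X_y}$ is a constant line in $V_y$. By continuity, $\varphi$ takes values in $f^*V$ over all of $Y^\circ$.

\smallskip
\noindent\emph{Step 2: the sheaf $M$.} The sheaf $\mathcal R:=(\Omega_X^1)^{\otimes m}/L$ is torsion-free, so $f_*\mathcal R$ is coherent and torsion-free. Pull-back of tensors defines a map $V\to f_*\mathcal R$, and we set
\[
M:=\ker(V\to f_*\mathcal R).
\]
This is a saturated subsheaf of $V$. The generically injective map $f^*M\to(\Omega_X^1)^{\otimes m}$ factors through $L$, so $M$ has rank at most one.

To see that $M\neq0$, choose a point $x$ over $Y^\circ$ with $\varphi(x)\neq0$. Take a local frame $u$ of $L$ near $x$ and a local section $\sigma:U\to X$ of $f$ through $x$. Then $s:=\varphi(u)\circ\sigma$ is a nonzero section of $V$ on $U$. By Step~1, $f^*s\wedge\varphi$ vanishes on almost every fibre over $U$, hence on all of $f^{-1}(U)$. The image of $f^*s$ in $\mathcal R$ thus vanishes wherever $\varphi\neq0$, and so it is zero. Therefore $s\in M(U)$, and $M$ is a line bundle.

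\smallskip
\noindent\emph{Step 3: the divisor $D$.} Let $D$ be the zero divisor of $f^*M\to L$, so that $L\simeq f^*M\otimes\mathcal O_X(D)$. Let $\Sigma\subset Y$ be the set where $M$ is not a subbundle of $V$; it has codimension at least two. If $f$ is a submersion at a point $x$ and $f(x)\notin\Sigma$, then $f^*M\to(\Omega_X^1)^{\otimes m}$ does not vanish at $x$, so $x\notin\operatorname{Supp}D$. Hence $D$ is vertical and contains none of the divisors given by Lemma~\ref{lem:reduced}. This means that $D$ is $f$-degenerate.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{thm}\label{thm:main}
Assume that the general fibre of $f$ is rationally connected and that $K_Y$ is psef. If a psef line bundle $L$ injects into $(\Omega_X^1)^{\otimes m}$ for some $m\geq1$, then $\nu(L,X)\leq\nu(K_Y,Y)$.
\end{thm}

\begin{proof}
Saturating $L$ adds an effective divisor and cannot decrease $\nu$, so we may assume that $L$ is saturated. Let $V$, $M$ and $D$ be as in Proposition~\ref{prop:descent}. By Theorem~\ref{thm:CP}, the determinant of $V/M$ is psef. Thus
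\[
c_1(M)\leq c_1(V)=md^{m-1}c_1(K_Y)=:\alpha,
\]
and consequently $c_1(L)\leq f^*\alpha+\{D\}$. Theorem~\ref{thm:degenerate} now gives
\[
\nu(L,X)\leq\nu(f^*\alpha+\{D\},X)\leq\nu(\alpha,Y)=\nu(K_Y,Y).\qedhere
\]
\end{proof}

Question~\ref{question} follows as in \cite{Liu26}. Let $q:X\dashrightarrow R$ be the rational quotient, with $R$ a compact K\"ahler manifold, and let $\mu:\widetilde X\to X$ be a K\"ahler modification that resolves $q$. Since $R$ is not uniruled, $K_R$ is psef by \cite{Ou25}. Remark~\ref{rem:converse} for $\mu$ and Theorem~\ref{thm:main} for $q\circ\mu$ give
\[
\nu(L,X)\leq\nu(\mu^*L,\widetilde X)\leq\nu(K_R,R).
\]

\end{document}
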